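\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\ra}{\longrightarrow}
\newcommand{\A}{\Lambda}
\newcommand{\s}{\hfill$\blacksquare$}
\newcommand{\GP}{\mathcal{GP}}
\newcommand{\Aus}{\mathbf{Aus}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Cok}{\operatorname{Coker}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\gld}{\operatorname{gl.dim}}

\begin{document}
\title{CM-freeness via simple modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kong and Zhang that the relative Auslander algebra of a CM-finite algebra is CM-free. The simple modules attached to the non-projective Gorenstein-projective modules have projective dimension at most $2$, so their projective covers cannot occur in a minimal complete resolution. This observation replaces the stability theorem for Gorenstein categories. It applies to any subcategory of finite type which contains the Gorenstein-projective modules and is closed under kernels of epimorphisms.
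\end{abstract}
\maketitle

\section{\bf Introduction}

\subsection{} Gorenstein-projective modules go back to M. Auslander and M. Bridger \cite{AB}, and were defined over arbitrary rings by E. E. Enochs and O. M. G. Jenda \cite{EJ}. An Artin algebra $\A$ is {\it CM-free} if all its finitely generated Gorenstein-projective modules are projective. It is {\it CM-finite} if, up to isomorphism, only finitely many of them are indecomposable. In the latter case let $E$ be the direct sum of these indecomposables, one from each isomorphism class. The {\it relative Auslander algebra} of $\A$ is $\Aus(\A)=(\End_\A E)^{op}$.

By Z.-W. Li and P. Zhang \cite{LZ} and A. Beligiannis \cite{B}, $\Aus(\A)$ has finite global dimension exactly when $\A$ is Gorenstein. F. Kong and P. Zhang \cite[Theorem 4.5]{KZ} proved that $\Aus(\A)$ is CM-free for every CM-finite $\A$. Our purpose is to simplify the proof of their theorem, which is stated in full as Theorem \ref{free}.

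\subsection{} A complete projective resolution over $\Aus(\A)$ has the form $\Hom_\A(E,X^\bullet)$, where $X^\bullet$ is a complex of Gorenstein-projective $\A$-modules. The difficulty is to show that the cocycles of $X^\bullet$ are Gorenstein-projective too. In \cite{KZ} this follows from a stability theorem for Gorenstein categories, proved there by an inductive construction of new complete resolutions. One may instead quote the earlier stability theorems of S. Sather-Wagstaff, T. Sharif and D. White \cite[4.10]{SWSW} or Z. Y. Huang \cite[4.1]{Huang}, which contain the same difficulty. J. Asadollahi, P. Bahiraei, R. Hafezi and R. Vahed \cite[Section 5]{ABHV} recover the theorem in their study of relative derived categories, through the category of finitely presented functors on Gorenstein-projective modules.

\subsection{} We show that the difficulty disappears if the complete resolution is chosen minimal. The terms of $X^\bullet$ are then {\it projective} $\A$-modules, so its cocycles are Gorenstein-projective by definition. The reason is that a non-projective indecomposable summand of some $X^i$ would give a simple $\Aus(\A)$-module of projective dimension at most $2$, and a minimal complete resolution has no non-zero map from any of its terms to such a module.

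The proof consists of Lemma \ref{simple} and the two steps in 3.2. It uses no stability theorem, no category $\mathcal G(\add E)$ and no derived category. It also gives more, since $E$ need not be Gorenstein-projective (Theorem \ref{general}).

\subsection{} The ingredients are classical. Lemma \ref{simple} is Auslander's resolution of a simple functor (cf. \cite[VI.5]{ARS}), carried out in a subcategory. Discarding simple modules of finite projective dimension is a familiar way of comparing singularity categories; see X.-W. Chen \cite{C2} and C. Psaroudakis, \O. Skarts{\ae}terhagen and \O. Solberg \cite{PSS}. The closest work is \cite{C3}, where this is done for endomorphism rings of generators. For Nakayama algebras, C. M. Ringel \cite{Rin} recognizes Gorenstein-projective modules by the projectives occurring in their minimal resolutions. What is added here is the use of these ideas to remove stability from the proof of CM-freeness.

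\subsection{} Section 2 recalls standard facts. Section 3 proves CM-freeness, and Section 4 supplies the remaining assertions of Theorem \ref{free}. In Section 5 we note that Lemma \ref{simple} also yields the description in \cite{KZ} of the Gorenstein defect category of a CM-finite algebra.

\section{\bf Preliminaries and notations}

Algebras are Artin algebras, and modules are finitely generated left modules unless we say otherwise. For an algebra $A$ we write $\mathcal P(A)$ for the category of projective modules, and $(-)^*=\Hom_A(-,A)$.

\subsection{Gorenstein-projective modules} A {\it complete projective resolution} is an exact complex $P^\bullet$ of projective modules whose dual $(P^\bullet)^*$ is exact. The modules isomorphic to cocycles of such complexes are {\it Gorenstein-projective}; they form the category $\GP(A)\supseteq\mathcal P(A)$. Equivalently (\cite[Lemma 2.1.4]{C1}), $G\in\GP(A)$ if and only if $G$ is reflexive and
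$$\Ext^i_A(G,A)=0=\Ext^i_{A^{op}}(G^*,A)\quad\mbox{for all } i\ge1.$$
A complete projective resolution of such a $G$ is obtained by splicing a projective resolution of $G$ with the dual of a projective resolution of $G^*$. Thus $\GP(A)$ is closed under direct summands, and $(-)^*$ is a duality between $\GP(A)$ and $\GP(A^{op})$.

A complex $(P^\bullet,d)$ of projective modules is {\it minimal} if $\Ima d^i\subseteq\rad P^{i+1}$ for all $i$. The next two facts are well known (\cite[Theorem 2.5]{Hol}; cf. \cite[Section 8]{AM}). We recall their proofs.

\begin{lem}\label{standard}
$(i)$ \ $\GP(A)$ is closed under kernels of epimorphisms.

$(ii)$ \ If $Y\in\GP(A)$ has no non-zero projective summand, then $Y\cong\Ker d^0$ for a minimal complete projective resolution $(P^\bullet,d)$.
\end{lem}

\noindent{\bf Proof.} $(i)$ Let $0\to K\to B\to G\to0$ be exact with $B,G\in\GP(A)$. Then $\Ext^i(K,A)=0$ for $i\ge1$, and $0\to G^*\to B^*\to K^*\to0$ is exact. Dualizing again, we get $\Ext^i(K^*,A)=0$ for $i\geq2$ and an exact sequence $0\to K^{**}\to B\to G\to\Ext^1(K^*,A)\to0$. Hence $K$ is reflexive and $\Ext^1(K^*,A)=0$.

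$(ii)$ In the splicing above, take minimal resolutions of $Y$ and $Y^*$. A map between projective modules has image in the radical if and only if none of its components between indecomposable summands is invertible. This condition is preserved by $(-)^*$. It also holds for the splicing map, which factors through $Y$, because an invertible component would split a projective summand off $Y$. \s

\subsection{Projectivization} Let $E$ be a module over an algebra $\A$, and let $\add E$ be the category of direct summands of finite direct sums of copies of $E$. Put $\Gamma=(\End_\A E)^{op}$ and $H=\Hom_\A(E,-)$. By \cite[II.2.1]{ARS}, the left exact functor $H$ restricts to an equivalence $\add E\to\mathcal P(\Gamma)$, and gives natural isomorphisms
\begin{equation}\tag{2.1}
\Hom_\A(C,M)\cong\Hom_\Gamma(HC,HM)\qquad(C\in\add E,\ M\in\A\mbox{-mod}).
\end{equation}
In particular, if $\A\in\add E$, the exact functor $T=\Hom_\Gamma(H\A,-)$ satisfies $THM\cong M$, naturally in $M$.

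\section{\bf CM-free endomorphism algebras}

In this section $E$ is a $\A$-module, and $\Gamma$ and $H$ are as in 2.2.

\begin{thm}\label{general}
If $\add E$ contains $\GP(\A)$ and is closed under kernels of epimorphisms, then $\Gamma$ is {\rm CM}-free.
\end{thm}

\subsection{} For an indecomposable $G\in\add E$, the projective module $HG$ has $\rad HG$ as its unique maximal submodule. Let $S_G=HG/\rad HG$.

\begin{lem}\label{simple}
Suppose that $\add E$ contains $\A$ and is closed under kernels of epimorphisms. If $G\in\add E$ is indecomposable and not projective, then $S_G$ has projective dimension at most $2$.
\end{lem}

\noindent{\bf Proof.} Choose $g:B\to G$ in $\add E$ with $\Ima Hg=\rad HG$, and an epimorphism $p:\A^m\to G$. Since $p$ does not split, neither does $Hp$, so $Hp$ is not surjective. Thus $\Ima Hp\subseteq\Ima Hg$. As $H\A^m$ is projective, $Hp$ factors through $Hg$, and hence $p$ factors through $g$. So $g$ is an epimorphism, $\Ker g\in\add E$, and
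$$0\ra H(\Ker g)\ra HB\ra HG\ra S_G\ra0$$
is a projective resolution. \s

\subsection{Proof of Theorem \ref{general}} Let $Y\in\GP(\Gamma)$. After removing its projective summands, we may assume by Lemma \ref{standard}$(ii)$ that $Y=\Ker d^0$ for a minimal complete projective resolution $(P^\bullet,d)$. Write $P^\bullet=HX^\bullet$ for a complex $(X^\bullet,\partial)$ over $\add E$.

\vskip5pt

Step 1. {\it Every $X^i$ is a projective $\A$-module.} Let $G\in\add E$ be indecomposable and not projective. The complex $\Hom_\Gamma(P^\bullet,N)$ is exact when $N$ is projective, and therefore, by the long exact cohomology sequence, whenever $N$ has finite projective dimension. By Lemma \ref{simple} it is exact for $N=S_G$. But its differentials are then zero, as $P^\bullet$ is minimal and $S_G$ is simple. Hence $\Hom_\Gamma(HX^i,S_G)=0$ for all $i$, and $G$ is not a summand of any $X^i$.

\vskip5pt

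Step 2. {\it $Y$ is projective.} Since $\A\in\add E$, the module $H\A$ is projective, and by $(2.1)$ the complexes
$$X^\bullet\cong\Hom_\Gamma(H\A,P^\bullet)\qquad\mbox{and}\qquad\Hom_\A(X^\bullet,\A)\cong\Hom_\Gamma(P^\bullet,H\A)$$
are exact. By Step 1, $X^\bullet$ is thus a complete projective resolution over $\A$. So $\Ker\partial^0\in\GP(\A)\subseteq\add E$, and $Y\cong H(\Ker\partial^0)$ is projective. \s

\section{\bf Relative Auslander algebras}

We now take $\add E=\GP(\A)$, and obtain all parts of \cite[Theorem 4.5]{KZ}. Parts $(ii)$--$(iv)$ can be deduced from CM-freeness and \cite{LZ}, as is done in \cite{KZ}. To keep the paper self-contained we include direct arguments, which are standard.

\subsection{} An algebra is {\it Gorenstein} if its regular module has finite injective dimension on both sides.

\begin{lem}\label{syzygy}
Let $A$ have self-injective dimension at most $n$ on both sides, where $n\ge2$. If
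$$0\ra K\ra G_{n-1}\ra\cdots\ra G_0\ra M\ra0$$
is exact and all $G_j\in\GP(A)$, then $K\in\GP(A)$.
\end{lem}

\noindent{\bf Proof.} For $i\ge1$ we have $\Ext^i(K,A)\cong\Ext^{i+n}(M,A)=0$. So a projective resolution $P_\bullet$ of $K$ dualizes to an exact sequence $0\to K^*\to P_0^*\to P_1^*\to\cdots$. Splice it with a projective resolution of $K^*$ to get an exact complex $Q^\bullet$ of projective right modules. Each cocycle of $Q^\bullet$ is an $n$-th syzygy, so $\Ext^1(-,A)$ vanishes on it. Thus $(Q^\bullet)^*$ is exact. It is a complete projective resolution having $K\cong\Cok(P_1\to P_0)$ as a cocycle. \s

\subsection{} Let $\Omega$ and $\Theta$ denote the classes of basic CM-finite algebras and of basic CM-free algebras, taken up to isomorphism.

\begin{thm}[Kong--Zhang]\label{free}
For every {\rm CM}-finite algebra $\A$, the algebra $\Aus(\A)$ is {\rm CM}-free. Moreover:

$(i)$ \ $\Aus:\Omega\to\Theta$ is surjective.

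$(ii)$ \ If $\A$ is Gorenstein, then $\Aus(\A)$ has finite global dimension.

$(iii)$ \ If $\A$ is not Gorenstein, then the {\rm CM}-free algebra $\Aus(\A)$ is not Gorenstein.

$(iv)$ \ Every {\rm CM}-free Gorenstein algebra has finite global dimension.
\end{thm}

\noindent{\bf Proof.} Take $E$ as in 1.1, so that $\add E=\GP(\A)$ and $\Gamma=\Aus(\A)$. By Lemma \ref{standard}$(i)$ and Theorem \ref{general}, $\Gamma$ is CM-free.

\vskip5pt

$(i)$ The algebra $\Gamma$ is basic, because $E$ has no repeated indecomposable summand. If $\A\in\Theta$, then $\A\in\Omega$ and $E\cong\A$, so $\Aus(\A)\cong\A$.

\vskip5pt

$(iv)$ Over such an algebra all $n$-th syzygies are projective, with $n$ as in Lemma \ref{syzygy}.

\vskip5pt

$(ii)$ Choose $n$ for $\A$ as in Lemma \ref{syzygy}. Let $HX_\bullet$ be a projective resolution of a $\Gamma$-module $Y$, with $X_j\in\add E$. Applying the exact functor $T$ of 2.2, we see that $X_\bullet$ is exact in positive degrees. By Lemma \ref{syzygy}, $K=\Ker(X_{n-1}\to X_{n-2})$ lies in $\GP(\A)=\add E$. So the $n$-th syzygy $HK$ of $Y$ is projective, and $\gld\Gamma\le n$.

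\vskip5pt

$(iii)$ Suppose that $\Gamma$ is Gorenstein. Then $m=\gld\Gamma$ is finite by $(iv)$. For any $\A$-module $M$, apply $T$ to a projective resolution of $HM$ of length at most $m$. This gives an exact sequence $0\to X_m\to\cdots\to X_0\to M\to0$ with $X_j\in\GP(\A)$, whence $\Ext_\A^{m+1}(M,\A)=0$. So ${}_\A\A$ has finite injective dimension. By the duality in 2.1, $\A^{op}$ is CM-finite and $\Aus(\A^{op})\cong\Gamma^{op}$, which also has global dimension $m$. The same argument therefore applies to $\A_\A$, and $\A$ is Gorenstein. \s

\section{\bf Final remarks}

\subsection{} Theorem \ref{general} also covers modules $E$ which are not Gorenstein-projective. For instance, if $\A$ is CM-free and $\add E$ is any resolving subcategory of $\A$-mod, then $(\End_\A E)^{op}$ is CM-free.

\subsection{} Lemma \ref{simple} also accounts for the equivalence in \cite[Corollary 6.10]{KZ}. The method in this subsection is that of Chen \cite{C2, C3}.

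Write $D^b(A)$ for the bounded derived category of $A$-mod, and $D^b_{sg}(A)=D^b(A)/K^b(\mathcal P(A))$. By R.-O. Buchweitz \cite[4.4.1]{Buch}, the objects of $D^b_{sg}(A)$ isomorphic to Gorenstein-projective modules form a triangulated subcategory. The quotient by it is the {\it Gorenstein defect category} $D^b_{\rm defect}(A)$ of \cite{BJO}. Since iterated Verdier quotients may be taken in one step \cite{V}, we have $D^b_{\rm defect}(A)\cong D^b(A)/\langle\GP(A)\rangle$, where $\langle\GP(A)\rangle$ is the triangulated subcategory generated by $\GP(A)$.

\begin{cor}[Kong--Zhang]
If $\A$ is {\rm CM}-finite, then $D^b_{sg}(\Aus(\A))$ is triangle-equivalent to $D^b_{\rm defect}(\A)$.
\end{cor}

\noindent{\bf Proof.} Keep the notation of Section 4. Since $H\A$ is projective and $(\End_\Gamma H\A)^{op}\cong\A$, the functor $T$ identifies $\A$-mod with the Serre quotient of $\Gamma$-mod by $\Ker T$. By Miyachi's localization theorem \cite[Theorem 3.2]{M}, it induces a triangle-equivalence $D^b(\Gamma)/\mathcal N\cong D^b(\A)$, where $\mathcal N$ consists of the complexes with cohomology in $\Ker T$.

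The simple modules in $\Ker T$ are the $S_G$ with $G$ not projective, so $\mathcal N\subseteq K^b(\mathcal P(\Gamma))$ by Lemma \ref{simple}. As $T$ takes $\mathcal P(\Gamma)$ onto $\GP(\A)$, the equivalence takes $K^b(\mathcal P(\Gamma))/\mathcal N$ onto $\langle\GP(\A)\rangle$. Passing to the quotients gives $D^b_{sg}(\Gamma)\cong D^b(\A)/\langle\GP(\A)\rangle$. \s

\vskip5pt

The stability theorem of \cite{KZ} and its results on general abelian categories are not reproved here; the proofs above do not depend on them.

\end{document}
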